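\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.1in,right=1.1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{assumptionR}{Assumption}
\renewcommand{\theassumptionR}{R\arabic{assumptionR}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{lemmaA}{Lemma}
\renewcommand{\thelemmaA}{A\arabic{lemmaA}}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\drkd}{\mathrm{DRKD}}
\DeclareMathOperator{\dv}{div}

\begin{document}

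\title{Sharp Identification of the Distributional Effects of a Continuous Treatment with Fuzzy Kinks and Monotone Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines what a monotone instrument or a fuzzy regression kink reveals about the distributional effects of a continuous treatment when heterogeneity is unrestricted in both stages. If individual marginal effects lie in a known interval, the identified set is described exactly by two families of linear inequalities. It has a smallest and a largest element in the stochastic order, and we give both by explicit formulas. The resulting bounds are sharp at all doses and outcome levels at once. For instruments, this requires no regularity of the data. For kinks, it holds up to closure under an interiority condition. If marginal effects are unrestricted, the conclusion is reversed: even an instrument that moves every unit through every dose is compatible with any smooth family of potential outcome distributions. In the kink design, the bounds admit a finite-sample uniform confidence band that shrinks at the rate of a scalar kink estimator, up to a logarithm.
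\end{abstract}

\section{Introduction}

A regression kink design (RKD) uses a change in the slope of a policy rule to learn the effect of a continuous treatment, such as the level of unemployment benefits. \citet{card2015} gave the mean estimand a causal meaning, and \citet{chiang2019} did so for quantiles. \citet{wang2025} obtained one formula for all Hadamard differentiable features of the outcome distribution. Their analysis concerns the sharp design, in which everyone at the kink receives the same dose. They name the fuzzy design, in which doses and kinks differ across units, as a direction for further work.

The fuzzy design is a local version of an older problem. With a binary treatment, an instrument that moves all units in the same direction identifies the potential outcome distributions of compliers \citep{imbens1994,imbens1997}. With a continuous treatment, it identifies weighted averages of marginal effects \citep{angrist1995,angrist2000}. Potential outcome distributions are usually recovered by assuming that first-stage heterogeneity is scalar, so that units keep their ranks in the treatment distribution \citep{florens2008,imbens2009}. \citet{kasy2014} argued that monotonicity and a large support suffice without this assumption. \citet{hoderlein2017} showed that the claim needs further restrictions. This leaves a basic question: what does monotonicity identify?

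This paper answers that question for the marginal distributions of potential outcomes. Let $Y(b)$ be the potential outcome at dose $b$, and let $P_z$ be the law of dose and outcome at instrument value $z$. Suppose that the slope of $b\mapsto Y(b)$ lies in a known interval $[a,c]$. Theorem~\ref{thm:set} characterizes all families $\{F_{Y(b)}\}_{b\in\R}$ that are compatible with the data. Theorem~\ref{thm:bounds} gives the bound
\[
P[Y(b)>y]\;\ge\;\sup_{z_1<\dots<z_k}\Big\{P_{z_1}(A)+\sum_{j<k}\,\sup_{D}\,(P_{z_{j+1}}-P_{z_j})(D\cap A)\Big\}.
\]
Here $A$ is the wedge of dose--outcome pairs from which $Y(b)>y$ can be deduced, and $D$ ranges over the lower sets of a partial order on the plane. A single distribution of unobservables attains this bound for all $b$ and $y$. The instrument, the treatment and the outcome may each be discrete, continuous or mixed.

Theorem~\ref{thm:kink} solves the corresponding problem for compliers in the fuzzy RKD, with the kink in the joint density in place of $P_{z_{j+1}}-P_{z_j}$. Theorem~\ref{thm:nothing} shows that some restriction on marginal effects is indispensable. Without one, smooth data from an ideal instrument rule out no smooth family of potential outcome distributions. Theorem~\ref{thm:band} provides estimation and inference for the kink design.

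Section~\ref{sec:model} sets out the two designs, and Section~\ref{sec:id} contains the identification results. Section~\ref{sec:further} treats unrestricted effects and compares the bounds with earlier ones. Section~\ref{sec:est} covers inference, and Section~\ref{sec:ill} gives two illustrations. Regularity conditions and proofs are in the appendices.

\subsection*{Contribution to the Literature}

The first contribution concerns kink designs. \citet{chen2020} identify complier quantile effects when the treatment is binary. \citet{schindl2026} extend the formula of \citet{wang2025} to the fuzzy design by considering a policy that moves each unit in proportion to its own kink. We ask what can be learned about the compliers themselves, whose outcome distribution is needed to locate any quantile or Lorenz effect among them. We show that it is in general only partially identified, and we find its identified set.

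The second contribution concerns instruments. Sharp distributional bounds are known for a binary treatment \citep{balke1997,kitagawa2021}. For continuous treatments, \citet{gunsilius2019} and \citet{costa2026} express sharp bounds as programs over distributions of response paths, which they approximate numerically. Their framework is more general than ours and does not give explicit solutions. \citet{tan2026} obtain explicit transport bounds from the selection structure of the generalized Roy model. We solve the path-space problem for a monotone instrument with no such structure. The slope restriction follows \citet{manski1997} and \citet{kim2018}. The testable implication in Theorem~\ref{thm:bounds}(i) is a form of the theorem of \citet{strassen1965}; related results for discrete treatments appear in \citet{kitagawa2015} and \citet{miranda2026}.

Several ideas in the proofs come from elsewhere. Flows and cuts were used for partial identification by \citet{galichon2011}, and \citet{gabrielli2017} describe stochastic order by flows. Flows in a planar graph are described by potentials and form a lattice \citep{hassin1981,khuller1993}, which is the reason why extreme elements exist here. \citet{nutz2022} construct an extreme monotone coupling on the line. Our construction of smooth structures adapts the flow method of \citet{dacorogna1990}.

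\section{Model and Target Parameters}\label{sec:model}

Let $B$ be the dose, $Y$ the outcome, and $W=(B,Y)$. Fix real numbers $a<c$, and let
\[
\cG:=\{g:\R\to\R\;:\;a(b'-b)\le g(b')-g(b)\le c(b'-b)\text{ whenever }b<b'\}.
\]
The choice $a=0$ imposes monotone treatment response. With $B$ and $Y$ in logarithms, $a$ and $c$ bound individual elasticities.

\begin{assumption}[Monotone Instrument]\label{A:iv}
The instrument $Z$ takes values in a nonempty set $\cZ\subset\R$. There are random functions $g\in\cG$ and $\beta:\cZ\to\R$, jointly independent of $Z$, such that $B=\beta(Z)$ and $Y=g(B)$. The function $\beta$ is nondecreasing.
\end{assumption}

The data are the conditional laws $P_z$ of $W$, for $z\in\cZ$. A \emph{structure} is a random pair $(g,\beta)$ as in Assumption~\ref{A:iv}, with $\beta$ jointly measurable. It \emph{rationalizes} the data if $W(z):=(\beta(z),g(\beta(z)))$ has law $P_z$ for every $z$. The dependence between $g$ and $\beta$ is arbitrary, and units may overtake each other in both stages. The target is
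\[
F(b,y):=P[Y(b)\le y],\qquad Y(b):=g(b).
\]
Its identified set $\mathcal F_I$ consists of the functions $F$ generated by rationalizing structures.

For the kink design we use the fuzzy model of \citet{card2015}, with the kink at zero. Let $I=[-\delta,\delta]$, and write $E_0$ for expectation given $X=0$.

\begin{assumption}[Fuzzy Kink]\label{A:kink}
For $X\in I$, we have $B=\beta(X,\varepsilon)$ and $Y=g(B,X,\varepsilon)$, where $\varepsilon$ takes values in an arbitrary measurable space.
\begin{itemize}
\item[(i)] $\beta(\cdot,e)$ is continuous, and is $C^1$ on $[-\delta,0]$ and on $[0,\delta]$. The function $g(\cdot,\cdot,e)$ is $C^1$, with $a\le\partial_b g\le c$. On bounded sets, the derivatives are bounded uniformly in $e$.
\item[(ii)] The law of $\varepsilon$ given $X=x$ has a density $r(x,e)$ with respect to its law given $X=0$. The function $r(\cdot,e)$ is $C^1$ on $I$, with derivative bounded uniformly in $e$.
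\item[(iii)] The individual kink $K:=\partial_x\beta(0^+,\varepsilon)-\partial_x\beta(0^-,\varepsilon)$ is nonnegative, and $\kappa:=E_0[K]>0$.
\end{itemize}
\end{assumption}

Let $S:=\partial_bg(\beta(0,\varepsilon),0,\varepsilon)$ be the individual marginal effect. The \emph{complier population} weights each unit by its kink, so that $E^c[\,\cdot\,]:=E_0[K\,\cdot\,]/\kappa$. The target in this design is the complier law $P^c$ of $(B,Y)$. We write $F^c$ for the complier distribution function of $Y$.

\begin{example}[Average Effect]
With an instrument, the dose--response curve $E[Y(b)]$ and the contrasts $E[Y(b')-Y(b)]$ are linear in $F$. With a kink, the usual fuzzy estimand equals $E^c[S]$.
\end{example}

\begin{example}[Distributional and Quantile Effects]
With an instrument, the quantile structural function is the inverse of $F(b,\cdot)$. With a kink, the relevant quantiles are $y^c_\tau:=\inf\{y:F^c(y)\ge\tau\}$.
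\end{example}

\begin{example}[Lorenz Effect]
The Lorenz formula of \citet{wang2025} is built from the integrated quantile effect. Its counterpart for compliers is $\theta(\tau):=E^c[S\,\I(Y\le y^c_\tau)]$, the part of the average effect that accrues to the bottom share $\tau$.
\end{example}

\section{Identification}\label{sec:id}

Give a point $p=(b,y)$ the coordinates
\[
u=\frac{y-ab}{c-a},\qquad v=\frac{cb-y}{c-a},\qquad\text{so that}\quad b=u+v,\quad y=cu+av.
\]
Order the plane componentwise in $(u,v)$. A function belongs to $\cG$ exactly when its graph is increasing in this order. A set is a \emph{lower set} if it contains every point that precedes one of its points. Let $\cD$ be the class of Borel lower sets.

In descriptions of sets, primes denote the coordinates of the running point. Define
\[
A^+_p:=\{u'>u,\ v'<v\},\qquad A^-_p:=\{u'<u,\ v'>v\},\qquad O_p:=\{u'\le u,\ v'<v\}.
\]
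A unit observed in the wedge $A^+_p$ must have $Y(b)>y$, and one observed in $A^-_p$ must have $Y(b)<y$. For a finite signed measure $\nu$, put
\begin{equation}\label{eq:R}
R^\pm_\nu(p):=\sup_{D\in\cD}\nu(D\cap A^\pm_p).
\end{equation}

\subsection{Monotone Instruments}

Let $\bar\cZ:=\cZ\cup\{-\infty,+\infty\}$. Put $C_z(p):=P_z(O_p)$ for $z\in\cZ$, together with $C_{-\infty}:=1$ and $C_{+\infty}:=0$. Monotonicity in one of $u,v$ is always understood with the other held fixed.

\begin{theorem}[The Identified Set]\label{thm:set}
A function $F$ belongs to $\mathcal F_I$ if and only if $F(b,\cdot)$ is a distribution function for every $b$ and there are functions $H_z:\R^2\to\R$, $z\in\bar\cZ$, with $H_{-\infty}=0$ and $H_{+\infty}=F$, such that for all $z<z'$,
\begin{align}
H_{z'}-H_z\quad&\text{is nondecreasing in }u,\label{eq:H1}\\
(H_z+C_z)-(H_{z'}+C_{z'})\quad&\text{is nondecreasing in }v.\label{eq:H2}
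\end{align}
\end{theorem}

The idea is that a unit can leave the quadrant $O_p$ in two ways, by passing below $p$ or above it. The data give the total mass $C_z-C_{z'}$ that leaves between two instrument values. Conditions \eqref{eq:H1} and \eqref{eq:H2} restrict how this mass is divided between the two exits, and the theorem says that there is no other restriction. An unknown distribution on a space of functions is thus replaced by one function of three variables, subject to linear inequalities.

The extreme solutions can be written down. Define
\begin{equation}\label{eq:G}
G^\pm(p):=\sup\Big\{P_{z_1}(A^\pm_p)+\sum_{j=1}^{k-1}R^\pm_{P_{z_{j+1}}-P_{z_j}}(p)\;:\;k\ge1,\ z_1<\dots<z_k\text{ in }\cZ\Big\}.
\end{equation}

\begin{theorem}[Sharp Bounds]\label{thm:bounds}~
\begin{itemize}
\item[(i)] $\mathcal F_I$ is nonempty if and only if $z\mapsto P_z(D)$ is nonincreasing for every $D\in\cD$.
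\item[(ii)] In that case, every rationalizing structure satisfies
\[
P[Y(b)>y]\ge G^+(b,y)\quad\text{and}\quad P[Y(b)<y]\ge G^-(b,y).
\]
One rationalizing structure makes the first inequality an equality for all $(b,y)$, and another does so for the second.
\end{itemize}
\end{theorem}

Hence $\mathcal F_I$ has a largest element $\overline F:=1-G^+$ and a smallest element $\underline F(b,y):=\lim_{y'\downarrow y}G^-(b,y')$. Any functional that is monotone in the stochastic order attains its sharp bounds at these two elements.

\begin{remark}[Continuous Instruments]
Suppose that $\cZ=[z_0,z_1]$ and that $z\mapsto P_z$ has a continuous derivative $\dot P_z$ in total variation. The map $\nu\mapsto R_\nu^\pm(p)$ is sublinear and $1$-Lipschitz in total variation. Refining a partition therefore cannot lower the sum in \eqref{eq:G}, and
\[
G^\pm(p)=P_{z_0}(A_p^\pm)+\int_{z_0}^{z_1}R^\pm_{\dot P_z}(p)\,dz .
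\]
\end{remark}

\begin{remark}[Bounded Outcomes]\label{rem:bounded}
If $a\le0\le c$ and the observed outcome lies in $[0,1]$, truncating $g$ to $[0,1]$ preserves $\cG$ and the data. The bounds for $y\in[0,1)$ therefore remain sharp when potential outcomes are required to lie in $[0,1]$.
\end{remark}

\subsection{Fuzzy Kinks}

Let $\Omega:=(0,1)^2$. Assumption~\ref{A:reg}(i) in Appendix~\ref{app:reg} says that $W$ has a regular conditional density $f(w|x)$ on $\bar\Omega$. Define the observable functions
\[
\nu(w):=\partial_xf(w|0^+)-\partial_xf(w|0^-),\qquad \ell(b,y):=\int_{-\infty}^y\nu(b,t)\,dt,\qquad m(b):=-\nu(b'\le b),
\]
where $\nu$ also denotes the signed measure with this density. The first step links $\nu$ to the compliers.

\begin{lemma}[Structural Representation]\label{lem:rep}
Under Assumptions~\ref{A:kink} and \ref{A:reg}(i), every $\psi\in C^1(\R^2)$ satisfies
\begin{equation}\label{eq:flux}
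\int\psi\,d\nu=\kappa\,E^c\big[\partial_b\psi(W)+S\,\partial_y\psi(W)\big].
\end{equation}
In particular, $\kappa=\int m(b)\,db$, and $B$ has density $m/\kappa$ under $P^c$.
\end{lemma}

The complier dose distribution is thus identified. What remains is
\[
\Phi(b,y):=m(b)\,P^c[Y\le y\mid B=b],
\]
which we regard as an element of $L^1(\Omega)$. Its identified set $\cP_I$ consists of the functions generated by structures that satisfy Assumption~\ref{A:kink} and reproduce $f(\cdot|x)$ for every $x\in I$. Let $\cP$ be the set of functions $\Phi$ on $\Omega$ such that $0\le\Phi\le m$ and, in the sense of distributions,
\begin{equation}\label{eq:ineq}
(\partial_b+a\,\partial_y)\Phi\;\le\;-\ell\;\le\;(\partial_b+c\,\partial_y)\Phi .
\end{equation}
Finally, define
\begin{equation}\label{eq:Phi}
\Phi^+(p):=-\nu(b'\le b,\ u'\le u)-R^+_\nu(p),\qquad
\Phi^-(p):=-\nu(b'\le b,\ v'>v)+R^-_\nu(p).
\end{equation}

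\begin{theorem}[Identification in the Fuzzy RKD]\label{thm:kink}~
\begin{itemize}
\item[(i)] Under Assumptions~\ref{A:kink} and \ref{A:reg}(i), we have $\nu(D)\le0$ for all $D\in\cD$. Moreover, $\Phi\in\cP$ and $\Phi^-\le\Phi\le\Phi^+$ almost everywhere.
\item[(ii)] Under Assumption~\ref{A:reg}, the closure of $\cP_I$ in $L^1(\Omega)$ equals $\cP$. The functions $\Phi^-$ and $\Phi^+$ are the smallest and largest elements of $\cP$.
\end{itemize}
\end{theorem}

Assumption~\ref{A:reg}(ii), used only for sharpness, says that the data admit one smooth explanation whose marginal effects are strictly between $a$ and $c$. The structures built in the proof have two-dimensional heterogeneity and are linear in the dose. Even these two restrictions would therefore not tighten the bounds.

\setcounter{example}{0}
\begin{example}[Average Effect, Continued]
Suppose that some $P_z$ has finite first moments. The sharp bounds on $E[Y(b)]$ are then the means of $\overline F(b,\cdot)$ and $\underline F(b,\cdot)$. Averaging them gives sharp bounds on the mean outcome under any randomized dose with finite mean, because the same two structures are extreme at all doses. A contrast $E[Y(b')-Y(b)]$ is not monotone in $F$. Its sharp bounds are the values of the linear programs with constraints \eqref{eq:H1}--\eqref{eq:H2}.
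\end{example}

\begin{example}[Distributional and Quantile Effects, Continued]
Inverting $\overline F(b,\cdot)$ and $\underline F(b,\cdot)$ gives sharp bounds on the quantile structural function. In the kink design, the sharp bounds on $F^c(y)$ for $y\in(0,1)$ are
\[
F^{c\pm}(y):=\kappa^{-1}\int_0^1\Phi^\pm(b,y)\,db .
\]
Extend these to distribution functions on $[0,1]$. Let $\underline y_\tau$ and $\overline y_\tau$ be the $\tau$-quantiles of $F^{c+}$ and $F^{c-}$, and take $\tau$ to be a continuity point of both quantile functions. The closure of the identified set of $y^c_\tau$ is then $[\underline y_\tau,\overline y_\tau]$. Interior values are reached by convex combinations of the vector fields in the proof of Theorem~\ref{thm:kink}, whose quantiles vary continuously.
\end{example}

\begin{example}[Lorenz Effect, Continued]
Apply \eqref{eq:flux} to smooth approximations of $\min(y',y)$. This shows that
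\[
\Lambda(y):=E^c[S\,\I(Y\le y)]=\kappa^{-1}\int\min(y',y)\,d\nu
\]
is identified. Its derivative is $-\drkd(y)$, where $\drkd(y):=\nu(y'\le y)/\kappa$ is the fuzzy distributional estimand. The data thus reveal effects at each outcome level, but not the complier rank of that level. For $\tau$ as above, the closure of the identified set of $\theta(\tau)=\Lambda(y_\tau^c)$ is $\Lambda([\underline y_\tau,\overline y_\tau])$.
\end{example}

\section{Comparison and Further Discussion}\label{sec:further}

\subsection{Unrestricted Marginal Effects}

The setting most favorable to identification has smooth data and an instrument that moves every unit through every dose. Assumption~\ref{A:ideal} in Appendix~\ref{app:reg} describes such data, with outcomes in $[0,1]$.

\begin{theorem}[No Information without a Restriction on Effects]\label{thm:nothing}~
\begin{itemize}
\item[(i)] Let Assumption~\ref{A:ideal} hold. Let $F$ be any smooth function on $\R\times[0,1]$ with $\partial_yF>0$, $F(\cdot,0)=0$ and $F(\cdot,1)=1$. There are a random smooth function $g:\R\to[0,1]$ and a random smooth increasing bijection $\beta:\R\to\R$ such that
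\[
(\beta(z),g(\beta(z)))\sim P_z\quad\text{for all }z,\qquad P[g(b)\le y]=F(b,y)\quad\text{for all }b,y.
\]
\item[(ii)] Let Assumption~\ref{A:reg} hold for some pair $(a,c)$. The closure of the union of $\cP_I$ over all finite pairs $(a,c)$ is the set of all $\Phi$ that are nondecreasing in $y$ and satisfy $0\le\Phi\le m$.
\end{itemize}
\end{theorem}

Part (i) goes beyond the failure of point identification found by \citet{hoderlein2017}. For every data distribution in this class, smooth potential outcome distributions can be prescribed freely at all doses simultaneously. The same data fit an increasing, a decreasing or an oscillating dose--response curve. The reason is that a unit which passes quickly through a dose is rarely observed there, although it counts fully in $F_{Y(b)}$. Rank invariance removes this freedom by giving all units at a given dose the same speed.

Part (ii) says that, up to closure, any complier law with the identified dose marginal fits a fuzzy kink. This contrasts with the binary case of \citet{chen2020}.

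\subsection{Intersection Bounds and Discrete Treatments}

Taking $k=1$ in \eqref{eq:G} gives the intersection bound $\sup_zP_z(A^+_p)$, which is valid without monotonicity. The remaining terms count units that enter the wedge at different instrument values. Section~\ref{sec:ill} shows that the improvement can be drastic.

Suppose now that $B$ takes finitely many values and that outcomes lie in $[0,1]$. Take $c=-a$ at least as large as the reciprocal of the smallest gap between doses. The slope restriction is then vacuous. At a dose $b$ in the support and for $y\in[0,1)$, the wedge $A_p^+$ meets the support only on the line $\{b'=b\}$, whose points are pairwise incomparable. If $\cZ=\{z_1<\dots<z_k\}$ and $f_z(b,\cdot)$ is the subdensity of $Y$ on $\{B=b\}$, then
\[
G^+(b,y)=\int_y^1\Big[f_{z_1}(b,t)+\sum_{j<k}\big(f_{z_{j+1}}(b,t)-f_{z_j}(b,t)\big)_+\Big]dt .
\]
By Remark~\ref{rem:bounded}, this is the sharp bound in the ordered treatment model of \citet{angrist1995}. For a binary treatment, $f_z(b,t)$ is monotone in $z$, and the integrand reduces to the envelope $\max_zf_z(b,t)$ of \citet{kitagawa2021}.

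\section{Estimation and Inference}\label{sec:est}

We focus on the kink design, with an i.i.d.\ sample $(W_i,X_i)_{i=1}^n$. Apply the constrained local polynomial regression of \citet{wang2025}, of order $q\ge1$ and with bandwidth $h\le\delta$, to the dependent variable $\I(W_i\in D)$. The estimated change in slope is
\[
\hat\nu(D)=\sum_{i=1}^n\omega_i\,\I(W_i\in D).
\]
The weights depend only on $X_1,\dots,X_n$. They satisfy $\sum_i\omega_i\pi(X_i)=\pi'(0^+)-\pi'(0^-)$ for every continuous $\pi$ that is a polynomial of degree at most $q$ on each side of zero.

Define $\hat m$ and $\hat\Phi^\pm$ by substituting $\hat\nu$ for $\nu$. The supremum in \eqref{eq:R} becomes a maximum over staircases, which dynamic programming finds in $O(n^2)$ operations. No smoothing in $b$ or $y$ is needed.

\begin{assumption}[Smoothness]\label{A:smooth}
For each $D\in\cD$, the function $x\mapsto P[W\in D\mid X=x]$ has $q+1$ derivatives on each side of zero, and the last is bounded by a known constant $M$.
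\end{assumption}

Write $\|\nu\|:=\sup_{D\in\cD}|\nu(D)|$, and let $\xi_i$ be independent random signs. As in \citet{armstrong2020}, we add the worst-case bias to a critical value:
\[
\hat r:=\frac{M}{(q+1)!}\sum_i|\omega_i||X_i|^{q+1}
+2E_\xi\Big\|\sum_i\xi_i\omega_i\delta_{W_i}\Big\|
+3\Big(\tfrac12\log\tfrac1\alpha\,\sum_i\omega_i^2\Big)^{1/2}.
\]

\begin{theorem}[Uniform Confidence Bands]\label{thm:band}
Let Assumptions~\ref{A:smooth} and \ref{A:reg}(i) hold.
\begin{itemize}
\item[(i)] Conditionally on any $X_1,\dots,X_n$ for which the weights are defined, $\|\hat\nu-\nu\|\le\hat r$ with probability at least $1-\alpha$. On that event, for all $b$ and $y$,
\[
|\hat m-m|\le\hat r,\qquad|\hat\Phi^+-\Phi^+|\le\hat r,\qquad|\hat\Phi^--\Phi^-|\le2\hat r .
\]
\item[(ii)] Suppose that $X$ has a density that is continuous and positive at zero. Let the kernel be nonnegative, continuous, supported on $[-1,1]$ and positive at zero. If $h\asymp(\log^2n/n)^{1/(2q+3)}$, then
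\[
\hat r=O_P\big((\log^2n/n)^{q/(2q+3)}\big).
\]
\end{itemize}
\end{theorem}

The band $[\hat\Phi^--2\hat r,\ \hat\Phi^++\hat r]$ covers the whole identified set. Rejecting Assumption~\ref{A:kink} when $\sup_D\hat\nu(D)>\hat r$ gives a test of level $\alpha$. The constants are conservative, but the rate is that of the mean kink estimator, $n^{-q/(2q+3)}$, up to a logarithm.

\section{Analytical Illustrations}\label{sec:ill}

\subsection{The Identifying Power of Monotonicity}

Let $\cZ=\R$, $Y\in[0,1]$ and $c=-a=2$. Suppose that the data come from a structure in which $B-Z$ is uniform on $\{1,\dots,k\}$ at every instrument value. For $y\in[0,1]$, each wedge contains at most one of the $k$ doses observed at a given $z$. The intersection bounds on $F(b,y)$ therefore contain $[1/k,\,1-1/k]$.

Now take any rationalizing structure. For $0<t<1$, monotonicity forces the integer $\beta(z+t)-(z+t)$ to be at least $\beta(z)-z$. These two variables have the same law, so they are equal almost surely. Hence
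\[
F(b,y)=\sum_{j=1}^kP_{b-j}[B=b,\ Y\le y].
\]
By Theorem~\ref{thm:bounds}, $\underline F=\overline F$. The sharp bounds collapse to a point, while the intersection bounds become uninformative as $k$ grows.

\subsection{A Fuzzy Kink with Monotone Response}

Let $a=0$. Choosing $D=\emptyset$ in $R^+_\nu$ and $D=\R^2$ in $R^-_\nu$ gives $\Phi^+\le-\nu(b'\le b,\,y'\le y)$ and $\Phi^-\ge\nu(b'>b,\,y'\le y)$. Therefore
\[
F^{c+}(y)-F^{c-}(y)\le|\drkd(y)|\qquad\text{for every }c .
\]
The bounds are narrow wherever the distributional effect over the range of doses is small.

For example, let $J^0=b(1-b)\,(1,\ \lambda y(1-y))$ with $0<\lambda<4c$, and let $f(w|x)=1-\max(x,0)\dv J^0(w)$ for small $|x|$. Assumption~\ref{A:reg} holds. The bounds on $F^c(y)$ contain $y$ and have width at most $\lambda y(1-y)$. Without the slope restriction, Theorem~\ref{thm:nothing}(ii) shows that they would be $[0,1]$.

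\section{Conclusion}

With a continuous treatment, monotonicity alone says nothing about potential outcome distributions in smooth designs. Once marginal effects are bounded, it yields an exact linear description of the identified set and explicit bounds that are sharp at all doses at once. The same formula governs discrete instruments, continuous instruments and fuzzy kinks.

Some questions remain. Our bounds on contrasts between doses are linear programs and not explicit formulas. We do not treat the joint distribution of potential outcomes at several doses. Sharpness in the kink design is proved up to closure and under an interiority condition.

\appendix

\section{Regularity Conditions and Auxiliary Lemmas}\label{app:reg}

Call $J=(J_1,J_2)$ a \emph{flux} if it is a $C^1$ vector field on $\bar\Omega$, tangent to each side of the square, with $\dv J=-\nu$.

\begin{assumptionR}[Kink Data]\label{A:reg}~
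\begin{itemize}
\item[(i)] For $x\in I$, $W$ has a conditional density $f(w|x)$ supported on $\bar\Omega$. It is positive and continuous on $\bar\Omega\times I$, and is $C^1$ on $\bar\Omega\times[-\delta,0]$ and on $\bar\Omega\times[0,\delta]$.
\item[(ii)] $a\le0\le c$, and some flux $J^0$ satisfies $aJ^0_1<J^0_2<cJ^0_1$ on $\Omega$.
\end{itemize}
\end{assumptionR}

\begin{assumptionR}[Ideal Instrument]\label{A:ideal}
$\cZ=\R$, and $P_z$ has a density $f(b,y|z)$ on $\R\times[0,1]$ that is positive and smooth in $(b,y,z)$. The function $F_B(b|z):=P_z[B\le b]$ is smooth and satisfies $\partial_zF_B<0$. It tends to $1$ as $z\to-\infty$ and to $0$ as $z\to+\infty$.
\end{assumptionR}

\begin{lemmaA}[Realization]\label{lem:real}
Let Assumption~\ref{A:reg}(i) hold, and let $J$ be a flux with $J_1>0$ and $a\le J_2/J_1\le c$ on $\Omega$. Then $(b,y)\mapsto\int_0^yJ_1(b,t)\,dt$ belongs to $\cP_I$.
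\end{lemmaA}

\begin{proof}
Put $f_0:=f(\cdot|0)$. For $x\ge0$, let $T_x$ be the flow of $J/f_0$. By tangency, it is a $C^1$ diffeomorphism of $\Omega$. For $x<0$, let $T_x$ be the identity. Let $\varepsilon\in\Omega$ have density $f(T_xe|x)\det DT_x(e)$ given $X=x$, and set
\[
\beta(x,e):=(T_xe)_1,\qquad g(b,x,e):=(T_xe)_2+\frac{J_2(e)}{J_1(e)}\big(b-\beta(x,e)\big).
\]
Given $X=x$, the variable $W=T_x\varepsilon$ has density $f(\cdot|x)$, by a change of variables.

We have $\partial_bg=J_2/J_1\in[a,c]$ and $K=J_1/f_0$. The derivative $\partial_xg$ vanishes for $x<0$ and tends to zero as $x\downarrow0$, so $g(\cdot,\cdot,e)$ is $C^1$.

For $x\ge0$, $\det DT_x(e)=\exp\int_0^x\dv(J/f_0)(T_te)\,dt$. Hence $r(x,e)=f(T_xe|x)\det DT_x(e)/f_0(e)$ is $C^1$ in $x$ on each side of zero, and
\[
f_0\,\partial_xr(0^+,\cdot)=\partial_xf(\cdot|0^+)+\dv J=\partial_xf(\cdot|0^-)=f_0\,\partial_xr(0^-,\cdot).
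\]
So $r(\cdot,e)$ is $C^1$ on $I$. All the derivatives are bounded, by compactness of $\bar\Omega\times I$. Finally, $\kappa P^c$ has density $Kf_0=J_1$.
\end{proof}

\begin{lemmaA}[Approximation]\label{lem:approx}
Under Assumption~\ref{A:reg}, every $\Phi\in\cP$ is an $L^1$ limit of functions $\int_0^yJ_1(b,t)\,dt$, where $J$ is a flux with $aJ_1<J_2<cJ_1$ on $\Omega$.
\end{lemmaA}

\begin{proof}
Let $\Phi^0(b,y):=\int_0^yJ^0_1(b,t)\,dt$. Integrating $\dv J^0=-\nu$ in $y$ gives $J^0_2=-\partial_b\Phi^0-\ell$. Tangency then gives $\Phi^0(b,1)=m(b)$. The functions $s_a:=J_2^0-aJ_1^0$ and $s_c:=cJ^0_1-J^0_2$ are continuous on $\bar\Omega$ and positive on $\Omega$.

Call a bounded function $\chi$ \emph{admissible} if
\begin{equation}\label{eq:adm}
(\partial_b+a\partial_y)\chi\le s_a\quad\text{and}\quad(\partial_b+c\partial_y)\chi\ge-s_c\quad\text{on }\Omega .
\end{equation}
By \eqref{eq:ineq}, $\chi:=\Phi-\Phi^0$ is admissible. Each inequality says that $\chi$, after subtraction of a fixed function, is essentially monotone along almost every line in a fixed direction. Admissibility is therefore preserved by maxima, minima and the addition of constants. Since $a\le0\le c$, nondecreasing affine functions of $y$ are admissible. So, for $0<t<1$, are
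\[
\chi_1:=\max\{\min(\chi,\,y/t),\ (y-1)/t\},\qquad\chi_2:=\max\{\chi_1-t,\ \min(\chi_1+t,\,0)\}.
\]

From $0\le\Phi\le m$ we obtain
\[
\max\{-\Phi^0,\ (y-1)/t\}\;\le\;\chi_1\;\le\;\min\{m-\Phi^0,\ y/t\}.
\]
Both envelopes are continuous on $\bar\Omega$ and vanish on its boundary. Since $\chi_2=0$ wherever $|\chi_1|\le t$, the function $\chi_2$ has compact support in $\Omega$. It converges boundedly to $\chi$ as $t\downarrow0$.

The function $(1-t)\chi_2$ satisfies \eqref{eq:adm} with $(1-t)s_a$ and $(1-t)s_c$ on the right. Near its support, $s_a$ and $s_c$ are uniformly continuous and bounded away from zero. A sufficiently fine mollification $\chi_3\in C_c^\infty(\Omega)$ therefore satisfies \eqref{eq:adm} strictly, and is within $t$ of $(1-t)\chi_2$ in $L^1$. Then $J:=J^0+(\partial_y\chi_3,\,-\partial_b\chi_3)$ is a flux with $aJ_1<J_2<cJ_1$, and $\int_0^yJ_1=\Phi^0+\chi_3$.
\end{proof}

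\begin{lemmaA}[Complexity of Lower Sets]\label{lem:chain}
Let $W_1,\dots,W_n$ be independent, with densities on $\bar\Omega$ bounded by $\bar f$. For fixed weights, not all zero, put $\bar\omega:=\max_i|\omega_i|$ and $s^2:=\bar\omega\sum_i|\omega_i|$. Then
\[
E\Big\|\sum_i\xi_i\omega_i\delta_{W_i}\Big\|\le C\,s\log(2n),
\]
where $C$ depends only on $\bar f$, $a$ and $c$.
\end{lemmaA}

\begin{proof}
We use Bernstein's maximal inequality \citep[Chapter 2]{boucheron2013}. Suppose that each of $N$ variables is a sum of independent centered terms bounded by $\bar\omega$, with total variance at most $\sigma^2$. Then the expected maximum of their absolute values is at most a constant times $\sigma\sqrt{\log 2N}+\bar\omega\log 2N$.

Enclose $\bar\Omega$ in a square in the coordinates $(u,v)$, and divide this square into $4^j$ equal half-open cells. For $D\in\cD$, let $D_j$ be the union of the cells contained in $D$. Let $E_j$ be the union of the other cells that meet $D$. Each increasing diagonal of the grid contains at most one cell of $E_j$, so $P[W_i\in E_j]\le C2^{-j}$. Both $D_j$ and $D_j\cup E_j$ are staircases, and there are at most $4^{2^j}$ staircases. For any $L\ge0$, on the square,
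\[
\I_D=\I_{D_0}+\sum_{j<L}\I_{D_{j+1}\setminus D_j}+\I_{D\setminus D_L},
\qquad D_{j+1}\setminus D_j\subset E_j,\quad D\setminus D_L\subset E_L .
\]

Since $\sum_i\omega_i^2\le s^2$, the first term contributes at most $s$ to the expected supremum. By the maximal inequality, the $j$th increment contributes at most $C(s+\bar\omega2^j)$. The last term contributes at most the expected maximum of $\sum_i|\omega_i|\I(W_i\in E_L)$ over the possible sets $E_L$. After centering, the same inequality bounds this by $C(2^{-L}\sum_i|\omega_i|+s+\bar\omega2^L)$. Choose $2^L$ within a factor of two of $(\sum_i|\omega_i|/\bar\omega)^{1/2}\in[1,\sqrt n]$.
\end{proof}

\section{Proofs of the Main Results}

We use one geometric fact repeatedly. Let $\bar A_p^-:=\{u'\le u,\ v'\ge v\}$. For $g\in\cG$, the point $(b,g(b))$ lies in $A^+_p$ if $g(b)>y$, and in $\bar A^-_p$ otherwise. No point of $A_p^+$ is comparable with a point of $\bar A_p^-$. Hence the graph of $g$ meets exactly one of the two sets, and
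\begin{equation}\label{eq:wedge}
g(b)>y\iff\text{the graph meets }A^+_p,\qquad g(b)\le y\iff\text{the graph meets }\bar A^-_p .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:set}}

\emph{Necessity.} Let $U(z)$ and $V(z)$ be the coordinates of $W(z)$. They are nondecreasing in $z$. Set both equal to $\pm\infty$ at $z=\pm\infty$, and define
\[
H_z(p):=P[V(z)\ge v,\ g(b)\le y].
\]
Then $H_{-\infty}=0$, $H_{+\infty}=F$, and
\[
H_{z'}(p)-H_z(p)=P[V(z)<v\le V(z'),\ g(b)\le y].
\]
The set $\bar A_p^-$ grows with $u$, so \eqref{eq:wedge} gives \eqref{eq:H1}.

By \eqref{eq:wedge}, on $\{g(b)\le y\}$ the event $W(z)\in O_p$ is equivalent to $V(z)<v$. On $\{g(b)>y\}$ it is equivalent to $U(z)\le u$. Therefore $H_z+C_z=1-P[U(z)>u,\ g(b)>y]$, and this also holds at $z=\pm\infty$. The function in \eqref{eq:H2} thus equals $P[U(z)\le u<U(z'),\ g(b)>y]$. It is nondecreasing in $v$ because $A_p^+$ grows with $v$.

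\medskip
\emph{Sufficiency, Step 1: a network.} Suppose first that $\cZ=\{z_1<\dots<z_k\}$, and put $z_0=-\infty$ and $z_{k+1}=+\infty$. For $0\le l\le k$, let
\[
N_l:=H_{z_{l+1}}-H_{z_l},\qquad M_l:=C_{z_l}-C_{z_{l+1}}-N_l .
\]
Then $N_l$ is nondecreasing in $u$, $M_l$ is nondecreasing in $v$, $\sum_lN_l=F$, and $\sum_lM_l=1-F$.

Fix $h>0$. Let $p_{i,j}$ be the point with $(u,v)=(ih,jh)$, and define the cells
\[
\square_{i,j}:=\{(i-1)h<u'\le ih,\ (j-1)h\le v'<jh\}.
\]
Form a directed graph with nodes $(i,j,l)\in\mathbb Z^2\times\{0,\dots,k\}$. Give it the following edges and nonnegative masses:
\begin{align*}
(i,j,l)&\to(i+1,j,l):&&M_l(p_{i,j})-M_l(p_{i,j-1}),\\
(i,j,l)&\to(i,j+1,l):&&N_l(p_{i,j})-N_l(p_{i-1,j}),\\
(i,j,l)&\to(i,j,l+1):&&P_{z_{l+1}}(\square_{i,j})\qquad(l<k).
\end{align*}
Call the first two kinds \emph{planar}. At the node $(i,j,l)$, planar outflow minus planar inflow is the rectangular increment of $M_l+N_l=C_{z_l}-C_{z_{l+1}}$ over the cell. This equals $P_{z_l}(\square_{i,j})-P_{z_{l+1}}(\square_{i,j})$, with $P_{\pm\infty}:=0$. The edges of the third kind cancel it exactly, so mass is conserved at every node.

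Summed over $l$, the planar mass leaving $\square_{i,j}$ is
\begin{equation}\label{eq:leave}
F(p_{i,j-1})-F(p_{i-1,j}).
\end{equation}
These two points are the ends of the segment in which the line $b=(i+j-1)h$ crosses the cell. As $(i,j)$ runs along a diagonal $i+j=t$, these segments partition that line. Since $F(b,\cdot)$ is a distribution function, the total planar mass leaving each diagonal is one.

\medskip
\emph{Step 2: a random path.} Choose a planar edge leaving the diagonal $t=-n$, with probability equal to its mass. At each subsequent node, choose an outgoing edge with probability proportional to its mass. By conservation and induction on $(i+j,l)$, every later edge is used with probability equal to its mass. The laws of these walks are consistent in $n$. Kolmogorov's extension theorem therefore gives a two-sided walk with the same edge probabilities.

For $1\le l\le k$, the edges from layer $l-1$ to layer $l$ have total mass one, and a walk uses at most one of them. So it uses exactly one almost surely, and does so at $\square_{i,j}$ with probability $P_{z_l}(\square_{i,j})$. Let $\beta^h(z_l)$ be the dose at the center of that cell. Joining the centers of successive cells of the walk gives the graph of a function $g^h$ with slopes $a$ and $c$.

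Thus $g^h\in\cG$ and $\beta^h$ is nondecreasing. The point $(\beta^h(z_l),g^h(\beta^h(z_l)))$ is distributed as a draw from $P_{z_l}$ moved to the center of its cell. By \eqref{eq:leave}, for $b\in h\mathbb Z$, the value $g^h(b)$ is distributed as a draw from $F(b,\cdot)$ moved by at most $(c-a)h/2$.

Let $h=2^{-n}\to0$. The functions $g^h$ are uniformly Lipschitz, and $g^h(0)$ and $\beta^h(z_l)$ are tight. Hence $(g^h,\beta^h)$ converges in law along a subsequence in $C(\R)\times\R^k$, with locally uniform convergence on $C(\R)$. Evaluation is continuous on this space. The limit is therefore a rationalizing structure, with $g(b)\sim F(b,\cdot)$ for dyadic $b$.

Conditions \eqref{eq:H1}--\eqref{eq:H2} for the pair $(-\infty,+\infty)$ give
\[
F(b+t,y+at)\le F(b,y)\le F(b+t,y+ct)\qquad(t>0).
\]
So $F(b,\cdot)$ is weakly continuous in $b$, and $g(b)\sim F(b,\cdot)$ for every $b$.

\medskip
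\emph{Step 3: arbitrary $\cZ$.} Give probability measures the weak topology, which is separable and metrizable. For all but countably many $z\in\cZ$, the point $(z,P_z)$ is a limit of points $(z',P_{z'})$ with $z'<z$. Indeed, for an exceptional $z$ there are a rational $t<z$ and a member $\mathcal V$ of a countable base such that $z$ is the least element of $\{z'>t:P_{z'}\in\mathcal V\}$. Each pair $(t,\mathcal V)$ serves at most one $z$.

Let $\cZ_0\subset\cZ$ be a countable set that indexes a dense subset of $\{(z,P_z)\}$ and contains the exceptional points and, if it exists, $\max\cZ$. Every $z\in\cZ\setminus\cZ_0$ is then the limit of points $z_n<z$ in $\cZ_0$ with $P_{z_n}\to P_z$.

Apply Steps 1 and 2 to finite sets increasing to $\cZ_0$, setting the unused coordinates of $\beta$ to zero. The laws of $g(0)$ and of each $\beta(z)$ are eventually fixed, so the resulting laws are tight in $C(\R)\times\R^{\cZ_0}$. A subsequential limit generates $F$ and reproduces $P_z$ on $\cZ_0$.

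Extend $\beta$ by $\beta(z):=\sup\{\beta(z'):z'\in\cZ_0,\ z'\le z\}$. This is nondecreasing and jointly measurable. It is finite, because each $z\notin\cZ_0$ lies between two points of $\cZ_0$. For such $z$ we have $W(z_n)\to W(z)$, so $W(z)\sim P_z$. \qed

\subsection{Proof of Theorem~\ref{thm:bounds}}

The reflection $y\mapsto-y$ replaces $(a,c)$ by $(-c,-a)$ and interchanges $u$ and $v$. It therefore suffices to treat $G^+$. Write $A=A_p^+$.

\medskip
\emph{Validity.} In any structure, $W(z)$ is increasing in $z$. This proves the necessity of the condition in (i). Let $z<z'$, and suppose that $W(z)\in A$ and $W(z')\in D\cap A$. Then $W(z)\in D\cap A$. It follows that
\[
R^+_{P_{z'}-P_z}(p)\le P[W(z)\notin A,\ W(z')\in A].
\]
An increasing sequence cannot leave $A$ and return to it. Each sum in \eqref{eq:G} is therefore at most the probability that some $W(z_j)$ lies in $A$. By \eqref{eq:wedge}, this is at most $P[g(b)>y]$.

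\medskip
\emph{Attainment.} Assume the condition in (i). We show that $1-G^+$ satisfies Theorem~\ref{thm:set}, which completes the proof of both parts.

With $P_{\pm\infty}:=0$, write $R_{z,z'}:=R^+_{P_{z'}-P_z}$ for $z<z'$ in $\bar\cZ$. Let $G_{z,z'}$ be the supremum of $\sum_jR_{z_j,z_{j+1}}$ over finite increasing chains from $z$ to $z'$, and let $G_{z,z}:=0$. Then $G^+=G_{-\infty,+\infty}$. Since $R^+_\nu$ is subadditive in $\nu$, inserting a point into a chain cannot lower its sum. Hence
\begin{equation}\label{eq:add}
G_{z,z''}=G_{z,z'}+G_{z',z''}\qquad(z<z'<z'').
\end{equation}

We need two monotonicity properties. First, $R_{z,z'}$ is nondecreasing in $v$. To see this, let $\tilde p$ have the same $u$ as $p$ and a larger $v$. Then $D\cap A^+_p=(D\cap\{v'<v\})\cap A^+_{\tilde p}$, and $D\cap\{v'<v\}\in\cD$.

Second, $N_{z,z'}:=C_z-C_{z'}-R_{z,z'}$ is nonnegative and nondecreasing in $u$. The sets $O_p\cup(D\cap A)$ are exactly the members of $\cD$ between $O_p$ and $\{v'<v\}$. So for $z,z'\in\cZ$,
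\[
N_{z,z'}(p)=\inf\big\{(P_z-P_{z'})(D):D\in\cD,\ O_p\subset D\subset\{v'<v\}\big\}.
\]
This is nonnegative by assumption, and the class of sets shrinks as $u$ grows. In the remaining cases, $N_{-\infty,z'}=P_{z'}(v'\ge v)$, $N_{z,+\infty}=C_z$ and $N_{-\infty,+\infty}=1$, and the claim is clear.

Nonnegativity of $N$ gives $0\le G_{z,z'}\le C_z-C_{z'}$. Define $H_z:=1-C_z-G_{-\infty,z}$, so that $H_{-\infty}=0$ and $H_{+\infty}=1-G^+$. By \eqref{eq:add}, the function in \eqref{eq:H2} is $G_{z,z'}$, which is a supremum of functions nondecreasing in $v$. The function in \eqref{eq:H1} is the infimum over chains of $\sum_jN_{z_j,z_{j+1}}$, which is nondecreasing in $u$.

It remains to show that $1-G^+(b,\cdot)$ is a distribution function. Raising $y$ raises $u$ and lowers $v$, so $G^+(b,\cdot)$ is nonincreasing. As $y'\downarrow y$, the wedges $A^+_{(b,y')}$ increase to $A$, so each chain sum is right-continuous in $y$. A nonincreasing supremum of right-continuous functions is right-continuous.

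Fix $z\in\cZ$. As $y\to-\infty$, we have $G^+\ge P_z(A)\to1$. For the other limit, note that $\{u'\le u\}\cup(D\cap A)$ is a lower set. Hence
\[
R_{z_j,z_{j+1}}\le(P_{z_{j+1}}-P_{z_j})(u'>u)\qquad\text{whenever }z_{j+1}\in\cZ ,
\]
the case $z_j=-\infty$ being immediate. Summing gives $G_{-\infty,z}\le P_z(u'>u)$. Also $G_{z,+\infty}\le C_z$. Thus $G^+\le1-P_z(\bar A_p^-)$, which tends to zero as $y\to+\infty$. \qed

\subsection{Proof of Lemma~\ref{lem:rep}}

We have
\[
E[\psi(W)\mid X=x]=E_0\big[\psi\big(\beta(x,\varepsilon),\,g(\beta(x,\varepsilon),x,\varepsilon)\big)\,r(x,\varepsilon)\big].
\]
Differentiate at zero from each side, using dominated convergence, and subtract. The terms containing $\partial_xr$ and $\partial_xg$ cancel, which leaves \eqref{eq:flux}. If $\psi$ depends only on $b$, integration by parts turns the left side into $\int\psi'(b)m(b)\,db$, because $m(0)=m(1)=0$. This proves the remaining claims. \qed

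\subsection{Proof of Theorem~\ref{thm:kink}}

Note that $\partial_u=\partial_b+c\partial_y$ and $\partial_v=\partial_b+a\partial_y$. The reflection $y\mapsto1-y$ replaces $(a,c)$ by $(-c,-a)$ and $\Phi$ by $m-\Phi$. It preserves \eqref{eq:ineq} and interchanges the two bounds, so we treat only $\Phi^+$.

For $D\in\cD$, let $D_p:=\{b'\le b,\ u'\le u\}\cup(D\cap A^+_p)$. This is a lower set that agrees with the half-plane $\{b'\le b\}$ outside $A^+_p$. By \eqref{eq:Phi},
\begin{equation}\label{eq:cut}
\Phi^+(p)=\inf_{D\in\cD}\,\big(-\nu(D_p)\big).
\end{equation}

\emph{Part (i).} Define the measures $\mu:=E_0[K\I(W\in\cdot)]$ and $\eta:=E_0[KS\,\I(W\in\cdot)]$, and let the formula for $\Phi$ define it on all of $\R^2$. Then $\mu=\partial_y\Phi$, and \eqref{eq:flux} reads $\nu=-\partial_b\mu-\partial_y\eta$. So $\partial_b\Phi+\ell+\eta$ has zero derivative in $y$. It vanishes for $y<0$, and hence everywhere. Since $a\mu\le\eta\le c\mu$, we obtain \eqref{eq:ineq}. Clearly $0\le\Phi\le m$, so $\Phi\in\cP$.

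The measures $\mu_1:=(\eta-a\mu)/(c-a)$ and $\mu_2:=(c\mu-\eta)/(c-a)$ are nonnegative. They satisfy $\mu_1+\mu_2=\mu$ and $\nu=-\partial_u\mu_1-\partial_v\mu_2$. Let a superscript $t$ denote convolution with a smooth, compactly supported probability kernel at scale $t$. For $D\in\cD$, the distributions $-\partial_u\I_D$ and $-\partial_v\I_D$ are nonnegative measures. Therefore
\[
-\nu^t(D)=\int\mu_1^t\,d(-\partial_u\I_D)+\int\mu_2^t\,d(-\partial_v\I_D)\ge0 .
\]
Since $\nu^t\to\nu$ in $L^1$, we get $\nu(D)\le0$.

Now apply the same identity to $D_p$. In a neighborhood of the open ray $\{b\}\times(-\infty,y)$, both measures equal length measure on that ray. Hence
\[
-\nu^t(D_p)\ge\int_{-\infty}^y\mu^t(b,y')\,dy'=\Phi^t(p).
\]
By \eqref{eq:cut}, $\Phi^t(p)\le\Phi^+(p)+\|\nu^t-\nu\|_{L^1}$ for every $p$. Letting $t\downarrow0$ gives $\Phi\le\Phi^+$ almost everywhere.

\medskip
\emph{Part (ii).} The set $\cP$ is closed in $L^1$, and it contains $\cP_I$ by part (i). Lemmas~\ref{lem:real} and \ref{lem:approx} show that $\cP_I$ is nonempty and dense in $\cP$. By part (i) and density, every element of $\cP$ is at most $\Phi^+$, and $\nu(D)\le0$ for all $D\in\cD$.

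It remains to show that $\Phi^+\in\cP$. It is continuous because $\nu$ has a density. By \eqref{eq:cut}, $\Phi^+\ge0$, and the choice $D=\{b'\le b\}$ gives $\Phi^+\le m$. Differentiating with respect to the position of the line $\{b'=b\}$ gives
\[
\partial_v\,\nu(b'\le b,\ u'\le u)=\ell(p)=\partial_u\,\nu(b'\le b,\ v'\ge v).
\]
As in the proof of Theorem~\ref{thm:bounds}, $R^+_\nu$ is nondecreasing in $v$, and $-\nu(O_p)-R^+_\nu(p)$ is nondecreasing in $u$. The first property and \eqref{eq:Phi} give $\partial_v\Phi^+\le-\ell$. The second property and the identity
\[
\Phi^+(p)=\big[-\nu(O_p)-R^+_\nu(p)\big]-\nu(b'\le b,\ v'\ge v)
\]
give $\partial_u\Phi^+\ge-\ell$. These are the inequalities \eqref{eq:ineq}. \qed

\subsection{Proof of Theorem~\ref{thm:nothing}}

\emph{Part (i).} Put $k(z,b):=-\partial_zF_B(b|z)>0$. For each $b$, this is a probability density in $z$. On $\R\times\R\times[0,1]$, with coordinates $(z,b,y)$, consider the smooth vector field
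\[
\Xi:=\Big(f,\;\;k\,\partial_yF,\;\;-\partial_b(kF)-\int_0^y\partial_zf(b,t|z)\,dt\Big).
\]
Its divergence is zero. Its third component vanishes at $y=0$. It also vanishes at $y=1$, where it equals $\partial_b\partial_zF_B-\partial_z\partial_bF_B$. Orbits therefore stay in the slab. The first two components are positive, so $z$ and $b$ increase strictly along every orbit.

Let $\Sigma_z$ be the section on which the instrument equals $z$, and let $\Gamma_b$ be the section on which the dose equals $b$. The fluxes of $\Xi$ through them are the probability measures
\[
f(b,y|z)\,db\,dy\quad\text{on }\Sigma_z,\qquad k(z,b)\,\partial_yF(b,y)\,dz\,dy\quad\text{on }\Gamma_b .
\]
Following orbits from one section to another defines an injective smooth map on an open set. This map preserves flux, by the divergence theorem applied to tubes of orbits.

We claim that almost every orbit through $\Sigma_z$ meets $\Gamma_b$. Consider an orbit that starts on $\Sigma_z$ at a dose below $b$ and never reaches $b$. If its first coordinate stayed bounded, it would remain in a compact set for all positive times. This is impossible, because $f$ is bounded away from zero on such a set. So the orbit crosses every $\Sigma_{z'}$ with $z'>z$, always at a dose below $b$. The flux of these orbits is at most $F_B(b|z')$, which tends to zero as $z'\to+\infty$. Orbits that start above $b$ are handled in the same way, running backward and using $1-F_B(b|z')\to0$ as $z'\to-\infty$. This proves the claim.

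Both sections have total flux one. Hence the map from $\Sigma_z$ to $\Gamma_b$ is a measure-preserving bijection between sets of full measure.

Now draw an orbit according to the flux through $\Gamma_0$. For each $z$ and $b$, it meets $\Sigma_z$ and $\Gamma_b$ almost surely, and the crossing points are distributed according to the corresponding fluxes. Taking integer $z$ and $b$ shows that both coordinates sweep out $\R$ almost surely. The orbit is thus the curve $z\mapsto(z,\beta(z),g(\beta(z)))$, where $\beta$ is a smooth increasing bijection with $\beta'>0$ and $g$ is smooth. Its crossing of $\Sigma_z$ has law $P_z$. From its crossing of $\Gamma_b$, the variable $g(b)$ has density $\int k(z,b)\,\partial_yF(b,y)\,dz=\partial_yF(b,y)$.

\medskip
\emph{Part (ii).} The stated conditions are necessary and are preserved by $L^1$ limits. Conversely, let $\Phi$ satisfy them. Repeat the proof of Lemma~\ref{lem:approx}, replacing \eqref{eq:adm} by the single inequality $\partial_y\chi\ge-J^0_1$. The same operations preserve this inequality. They yield approximating fluxes $J$ with $J_1>0$ on $\Omega$ and $J=J^0$ outside a compact subset of $\Omega$. The ratio $J_2/J_1$ is then bounded, and Lemma~\ref{lem:real} applies with a finite pair of slope bounds. \qed

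\subsection{Proof of Theorem~\ref{thm:band}}

The suprema over $\cD$ are measurable. By inner regularity they may be restricted to closed lower sets, and by approximation from outside, to finite unions of rational quadrants.

\medskip
\emph{Part (i).} Condition on the $X_i$, and let $\bar\nu$ be the conditional mean of $\hat\nu$. Taylor's theorem on each side of zero, together with the reproducing property of the weights, bounds $\|\bar\nu-\nu\|$ by the first term of $\hat r$. Let
\[
T:=\|\hat\nu-\bar\nu\|-2E_\xi\Big\|\sum_i\xi_i\omega_i\delta_{W_i}\Big\| .
\]
The symmetrization inequality gives $E[T]\le0$. Changing $W_i$ changes $T$ by at most $3|\omega_i|$. The bounded differences inequality \citep[Theorem 6.2]{boucheron2013} therefore gives
\[
P[T>t]\le\exp\Big(-\frac{2t^2}{9\sum_i\omega_i^2}\Big).
\]
The right side equals $\alpha$ when $t$ is the last term of $\hat r$. Thus $\|\hat\nu-\nu\|\le\hat r$ with probability at least $1-\alpha$.

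The function $-m$ is the $\nu$-measure of a lower set. By \eqref{eq:cut} and its reflection, $\Phi^+$ and $m-\Phi^-$ are infima of $-\nu$ over classes of lower sets that do not depend on $\nu$. The three error bounds follow.

\medskip
\emph{Part (ii).} The normalized design matrix of the local polynomial regression converges in probability to a positive definite limit. Hence $\max_i|\omega_i|=O_P(1/(nh^2))$. Only $O_P(nh)$ weights are nonzero, and these have $|X_i|\le h$. The first term of $\hat r$ is therefore $O_P(h^q)$, and $s=O_P((nh^3)^{-1/2})$. Lemma~\ref{lem:chain}, applied conditionally to the observations with nonzero weight, and Markov's inequality give
\[
\hat r=O_P\big(h^q+(nh^3)^{-1/2}\log n\big).
\]
The stated bandwidth balances the two terms. \qed

\end{document}
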